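\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\g{\mathfrak g}
\newcommand\fn{\mathfrak n}
\newcommand\cU{\mathcal U}
\newcommand\cN{\mathcal N}
\newcommand\cH{\mathcal H}
\newcommand\cD{\mathcal D}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\eps{\varepsilon}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Nelson's criterion for sublaplacians]
{Nelson's integrability criterion\\ for sublaplacians}
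\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Nelson's theorem, a skew-symmetric representation of a Lie algebra is integrable as soon as the sum of the squares of a basis is essentially self-adjoint. We show that the basis cannot be replaced by a set of Lie generators. The criterion fails for every pair of generators of a Lie algebra of dimension at least three, and for contact systems of generators it holds precisely in dimension at least five.

We then determine what survives. In step two it always suffices that the square of the sublaplacian be essentially self-adjoint, whereas no fixed power suffices in all steps. In any step, a total set of eigenvectors of the sublaplacian in the domain implies integrability.
\end{abstract}

\maketitle

\section{Introduction}

Let a finite dimensional real Lie algebra $\g$ act by skew-symmetric operators on a dense invariant subspace $\cD$ of a Hilbert space. Such an action need not be integrable, i.e., it need not come from a unitary representation of the simply connected group $G$. The basic test is Nelson's theorem \cite[Theorem~5]{Ne}: if $X_1,\dots,X_m$ is a basis of $\g$ and
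\begin{equation}\label{L}
L=-(X_1^2+\dots+X_m^2)
\end{equation}
is essentially self-adjoint on $\cD$, then the representation is integrable.

Suppose now that $X_1,\dots,X_m$ only generate $\g$ as a Lie algebra, so that $L$ is a sublaplacian. This paper deals with the question whether Nelson's criterion remains valid, that is, whether
\begin{enumerate}
\item[(N)] every representation of $\g$ in which $L$ is essentially self-adjoint is integrable.
\end{enumerate}
Several facts point to a positive answer. In a unitary representation of $G$, the operator $L$ has the same $C^\infty$-vectors as the group (J\o rgensen \cite{J1}). The criteria based on analytic vectors or on invariant domains need to be checked only on a generating set (Simon \cite{Si}, J\o rgensen and Moore \cite{JM}). Moreover, the theorem of Rellich and Dixmier \cite{Di} is statement (N) for those representations of the three-dimensional Heisenberg algebra in which the centre acts by a nonzero scalar. We have not found (N) decided in the literature, even for that algebra or for $\mathfrak{su}(2)$.

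We prove that (N) is false in general, and that its validity depends on the generators in a rather delicate way. Let $V$ be the linear span of the $X_j$. Our results are the following.
\begin{enumerate}
\item[(i)] If $m\ge2$ and the elements $X_i$, $[X_i,X_j]$, $i<j$, are linearly independent, then (N) fails. In particular, for two generators (N) holds if and only if $\dim\g\le2$ (Corollary~\ref{two}).
\item[(ii)] If $V$ is a contact hyperplane in $\g$, then (N) holds if and only if $\dim\g\ge5$. Thus it holds on the Heisenberg algebra of dimension $2n+1$ exactly for $n\ge2$ (Corollary~\ref{contact}).
\item[(iii)] If $\g=V+[V,V]$, then every representation in which $L^2$ is essentially self-adjoint is integrable (Theorem~\ref{square}). By (i), the exponent $2$ cannot be lowered to $1$.
\item[(iv)] For every $k$ there is an explicit non-integrable representation of a nilpotent Lie algebra of step $4k-2$ in which $L^k$ is essentially self-adjoint (Theorem~\ref{grushin}).
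\item[(v)] For arbitrary generators, the representation is integrable if $\cD$ contains a total set of eigenvectors of $L$, or more generally of band-limited vectors in a suitable sense (Theorem~\ref{band}).
\end{enumerate}

Statements (i) and (ii) come from a single finite dimensional invariant, a cone of linear functionals on the homogeneous elements of degree four, which we call singular functionals. A nondegenerate singular functional allows us to adjoin approximate solutions of $(1+L)u=f$ to any representation, one at a time, while keeping a vector that violates the subelliptic estimate valid in all unitary representations. In step two, if there is no nonzero singular functional, that estimate holds for algebraic reasons and forces integrability. We do not decide (N) in the cases covered by neither alternative. Nor do we know whether, in step three or more, some power of $L$ depending on $\g$ always suffices.

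For the integrability problem in general we refer to \cite{FSSS,J2,JM,Sch,Me}. Criteria in terms of the heat semigroup of the full Laplacian are given by Bratteli, Goodman, J\o rgensen and Robinson \cite{BGJR}, and sums of squares of operators which already generate groups are studied by Di Giorgio and ter Elst \cite{DE}. The example in (iv) is modelled on Nelson's example of two non-commuting flows on a branched surface, see \cite{Ne,JT}; there the Laplacian is necessarily not essentially self-adjoint. That a point can be negligible for a sublaplacian without being so for a Laplacian was shown by Adami, Boscain, Franceschi and Prandi \cite{ABFP}. The role of dimension five in (ii) parallels the positivity of the CR Paneitz operator, proved by Graham and Lee \cite{GL}.

Section~2 fixes the notation. Section~3 contains the general construction of non-integrable representations and Section~4 the explicit examples. In Section~5 we derive integrability from a condition on the resolvent of $L$. This condition is verified in step two in Section~6, and in the presence of band-limited vectors in Section~7.

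\section{Notation}

Throughout, $X_1,\dots,X_m$ are linearly independent and generate $\g$, and $L$ is given by \eqref{L}. Let $V_r$ be the span of the brackets of the $X_j$ of length at most $r$, so that $V_1=V$. The \emph{step} is the least $s$ with $V_s=\g$.

We denote by $\cU$ the complex enveloping algebra of $\g$, with the involution determined by $Y^*=-Y$ for $Y\in\g$, and by $\cU_r$ the span of the products of at most $r$ of the $X_j$. Let $\fn=\bigoplus V_r/V_{r-1}$ be the associated stratified Lie algebra. By the Poincar\'e--Birkhoff--Witt theorem, the spaces $\cN_r=\cU_r/\cU_{r-1}$ are the homogeneous components of the enveloping algebra of $\fn$. We keep the symbols $X_j$ and $L$ for the classes in $\cN_1$ and $\cN_2$.

A linear functional $\chi$ is \emph{hermitian} if $\chi(a^*)=\overline{\chi(a)}$. Every hermitian functional on a $*$-invariant subspace of $\cU$ has a hermitian extension to $\cU$. In particular, a hermitian functional on $\cN_r$ will be regarded, after choosing an extension, as one on $\cU$ which vanishes on $\cU_{r-1}$.

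A sesquilinear form on a left $\cU$-module is \emph{invariant} if $\ip{ax}{y}=\ip{x}{a^*y}$ for all $a\in\cU$. A \emph{representation} of $\g$ is a $\cU$-module $\cD$ with an invariant inner product, and $\cH$ is its completion. It is \emph{integrable} if there is a unitary representation $U$ of $G$ on $\cH$ such that $\cD$ consists of $C^\infty$-vectors and $dU(Y)v=Yv$ for $Y\in\g$, $v\in\cD$.

Fix a basis $Y_1,\dots,Y_d$ of $\g$ containing the $X_j$ and put, for $v\in\cD$,
$$
\|v\|_1^2=\|v\|^2+\sum_{j=1}^m\|X_jv\|^2=\ip{(1+L)v}{v},
\qquad
\|v\|_W^2=\|v\|^2+\sum_{a=1}^d\|Y_av\|^2 .
$$
The completions $\cH^1$ and $W$ of $\cD$ in these norms are Hilbert spaces, with $W\subseteq\cH^1\subseteq\cH$. The $X_j$ extend to skew-symmetric operators defined on $\cH^1$, and all $Y\in\g$ to skew-symmetric operators defined on $W$. When $L$ is essentially self-adjoint, with closure $\bar L$, we denote by $\cH^r$, $r\in\R$, the Hilbert scale with norms $\|v\|_r=\|(1+\bar L)^{r/2}v\|$. This agrees with the previous definition for $r=1$. Recall that $L$, being nonnegative, is essentially self-adjoint if and only if $(1+L)\cD$ is dense in $\cH$.

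Finally, for $Y\in\g$ we have
\begin{equation}\label{comm}
[L,Y]=\sum_jX_jA_j(Y)+B(Y)=\sum_jA_j(Y)X_j-B(Y),
\end{equation}
where $A_j(Y)=-2[X_j,Y]$ and $B(Y)=\sum_j[X_j,[X_j,Y]]$ belong to $\g$.

\section{Non-integrable representations}

We call a hermitian functional $\gamma$ on $\cN_4$ \emph{singular} if
$$
\gamma(L^2)=0\qquad\text{and}\qquad\gamma(a^*a)\ge0\quad\forall a\in\cN_2 .
$$
By the Cauchy--Schwarz inequality, $\gamma(aL)=\gamma(La)=0$ for every $a\in\cN_2$. We say that $\gamma$ is \emph{nondegenerate} if $\gamma(a^*a)>0$ for every $a\in\cN_2\setminus\C L$.

\begin{theorem}\label{fail}
Suppose that $V\ne\g$ and that a nondegenerate singular functional exists. Then $\g$ has a non-integrable representation in which $L$ is essentially self-adjoint.
\end{theorem}

We first exhibit such functionals. The proof of the theorem occupies the remaining subsections.

\subsection{Examples of singular functionals}

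\begin{corollary}\label{two}
If $m\ge2$ and the elements $X_i$, $[X_i,X_j]$, $i<j$, are linearly independent, then {\rm(N)} fails. For $m=2$, {\rm(N)} holds if and only if $\dim\g=2$.
\end{corollary}

\begin{proof}
On the words of length four in the free algebra define
\begin{equation}\label{gamma}
\gamma(X_aX_bX_cX_d)=-3\,\delta_{ab}\delta_{cd}+(m-1)\,\delta_{ac}\delta_{bd}+(2m+1)\,\delta_{ad}\delta_{bc}.
\end{equation}
This is real and invariant under reversal of the word, hence hermitian. Since
$$
[X_a,[X_b,X_c]]=X_aX_bX_c-X_aX_cX_b-X_bX_cX_a+X_cX_bX_a ,
$$
we find
$$
\gamma\big([X_a,[X_b,X_c]]X_d\big)=\big(-3-2(m-1)+(2m+1)\big)(\delta_{ab}\delta_{cd}-\delta_{ac}\delta_{bd})=0 .
$$
By reversal, the same holds with $X_d$ on the left. So $\gamma$ descends to the enveloping algebra of the free nilpotent Lie algebra of step two. By assumption the latter is a quotient of $\fn$ with the same first two layers. Hence $\gamma$ is defined on $\cN_4$, and the products $X_cX_d$ form a basis of $\cN_2$.

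Let $a=\sum A_{cd}X_cX_d$, and let $S_0$ and $K$ be the trace-free symmetric part and the antisymmetric part of the matrix $A$. With Hilbert--Schmidt norms,
$$
\gamma(a^*a)=-3|\operatorname{tr}A|^2+(m-1)\sum\bar A_{dc}A_{cd}+(2m+1)|A|^2=3m|S_0|^2+(m+2)|K|^2 .
$$
Thus $\gamma$ is singular and nondegenerate, and Theorem~\ref{fail} applies. If $m=2$, either $V=\g$ and Nelson's theorem applies, or $[X_1,X_2]\notin V$.
\end{proof}

\begin{remark}\label{quat}
For $m=4$, add to \eqref{gamma} the term $-3\epsilon_{abcd}$, where $\epsilon$ is the alternating symbol. The new functional is still hermitian and annihilates the same relations, and $\gamma(a^*a)=12|S_0|^2+12|K^+|^2$, where $K^+$ is the self-dual part of $K$. It therefore descends to the quotient by the anti-self-dual brackets, where it is nondegenerate. So (N) also fails for the seven-dimensional quaternionic Heisenberg algebra.
\end{remark}

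\subsection{Extension of invariant forms}

We shall repeatedly use the following fact. Let $Q$ and $B$ be hermitian forms on a finite dimensional space, with $B\ge0$ and $Q$ positive definite on the kernel of $B$. Then $Q+tB$ is positive definite for large $t$. As in the theory of moment problems, this lets us enforce positivity one degree at a time.

\begin{lemma}\label{complete}
Let $M=\bigoplus_{k=1}^n\cU e_k$ be a free module, and let $Q$ be an invariant hermitian form on $M$ which is positive definite on $F_0=\bigoplus_k\cU_{d_k}e_k$, where $d_k\ge0$. Then there is an invariant inner product on $M$ which agrees with $Q$ on $F_0$.
\end{lemma}

\begin{proof}
Let $N$ be the simply connected group with Lie algebra $\fn$. Given $r\ge1$, choose finitely many $\varphi_i\in C_c^\infty(N)$ which are not simultaneously annihilated by any nonzero element of $\cN_r$, and put $\gamma_r(a)=\sum_i\ip{a\varphi_i}{\varphi_i}_{L^2(N)}$ for $a\in\cN_{2r}$. As a functional on $\cU$, $\gamma_r$ is hermitian, vanishes on $\cU_{2r-1}$, and satisfies $\gamma_r(a^*a)>0$ for $a\in\cU_r\setminus\cU_{r-1}$.

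Let $F_r=\bigoplus_k\cU_{d_k+r}e_k$. The invariant hermitian form
$$
B_r\Big(\sum a_ke_k,\sum b_ke_k\Big)=\sum_k\gamma_{d_k+r}(b_k^*a_k)
$$
is nonnegative on $F_r$, and its kernel there is $F_{r-1}$. So we can choose $t_1,t_2,\dots$ successively in such a way that $Q+t_1B_1+\dots+t_rB_r$ is positive definite on $F_r$. On each $F_r$ the sum $Q+\sum t_jB_j$ has finitely many nonzero terms, and it is the required inner product.
\end{proof}

Taking $n=1$ and $d_1=0$, we obtain a hermitian functional $\chi_0$ on $\cU$ with $\chi_0(a^*a)>0$ for all $a\ne0$. For the rest of the section we fix $\chi_0$, assume that $V\neq\g$ (hence $m\ge2$), and fix a nondegenerate singular functional $\gamma$. We put $E=\cU_1+\C L$. The form $\gamma(b^*a)$ is nonnegative on $\cU_2$, with kernel $E$.

\begin{lemma}\label{indep}
The elements $X_jL$, $LX_j$, $1\le j\le m$, and $L^2$ are linearly independent modulo $\cU_2$.
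\end{lemma}

\begin{proof}
Since $L^2\notin\cU_3$, it is enough to consider a relation $AL+LA'=0$ in $\cN_3$, where $A,A'\in V$. Comparing ordinary principal symbols, we get $A'=-A$, so that $[L,A]=0$. By \eqref{comm} and the Poincar\'e--Birkhoff--Witt theorem, $[X_j,A]=0$ in $\fn$ for all $j$. Hence
$$
\sum_j\gamma\big((X_jA)^*(X_jA)\big)=\gamma(A^*AL)=0,
$$
and $X_1A,X_2A\in\C L$. Enveloping algebras have no zero divisors, so $A=0$.
\end{proof}

The next proposition is the main step of the construction.

\begin{proposition}\label{adjoin}
Let $M=\bigoplus_{k=1}^n\cU e_k$ carry an invariant inner product. Let $F\subset M$ be a finite dimensional subspace, $f\in M$ and $\delta>0$. Then the free module $M\oplus\cU u$ has an invariant inner product which agrees with the given one on $F$ and satisfies
$$
\|(1+L)u-f\|<\delta .
$$
\end{proposition}

\begin{proof}
We may assume that $F=\bigoplus_k\cU_pe_k$ for some $p$, and that $f\in F$. Let $\cH$ and $\cH^1$ be the spaces associated with the representation $\cD=M$. By the Riesz theorem there is $h\in\cH^1$ such that
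\begin{equation}\label{weak}
\ip xh+\sum_j\ip{X_jx}{X_jh}=\ip xf\qquad\forall x\in\cH^1 .
\end{equation}
Define a linear map $\iota:E\to\cH$ by $\iota(1)=h$, $\iota(X_j)=X_jh$, $\iota(L)=f-h$. Then
\begin{equation}\label{cross}
\ip{a^*x}{h}=\ip{x}{\iota(a)}\qquad\forall x\in M,\quad a\in E .
\end{equation}

We claim that there is a hermitian functional $\chi$ on $\cU$ with
\begin{equation}\label{gram}
\chi(b^*a)=\ip{\iota(a)}{\iota(b)}\qquad\forall a,b\in E .
\end{equation}
Take $h_i\in M$ converging to $h$ in $\cH^1$, and put $\chi(a)=\lim_i\ip{ah_i}{h_i}$ for $a\in\cU_2$. This gives \eqref{gram} for $a,b\in\cU_1$. By \eqref{weak} with $x=h$, it also gives \eqref{gram} for the pairs $(1,L)$ and $(L,1)$. The remaining pairs prescribe the values of $\chi$ on $X_jL$, $LX_j$ and $L^2$, compatibly with the involution, and by Lemma~\ref{indep} these values can be assigned freely. The claim follows.

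For $\eta,t>0$, define an invariant hermitian form on $M\oplus\cU u$ by
$$
Q(x+au,y+bu)=\ip xy+\ip{b^*x}{h}+\ip{h}{a^*y}+(\chi+\eta\chi_0+t\gamma)(b^*a).
$$
By \eqref{cross} and \eqref{gram}, for $x\in M$ and $a\in E$ we have
$$
Q(x+au,x+au)=\|x+\iota(a)\|^2+\eta\,\chi_0(a^*a).
$$
So $Q$ is positive definite on $F\oplus Eu$. Since $\iota(1+L)=f$, its value on $(1+L)u-f$ is $\eta\chi_0\big((1+L)^2\big)$, which is less than $\delta^2$ for small $\eta$. Having fixed $\eta$, we take $t$ so large that $Q$ is positive definite on $F\oplus\cU_2u$, and apply Lemma~\ref{complete}.
\end{proof}

\subsection{Conclusion of the argument}

Non-integrability will be detected by the following known estimate.

\begin{lemma}\label{RS}
There is a constant $C_0$ such that
$$
\|X_iX_jv\|\le C_0\big(\|Lv\|+\|v\|\big)
$$
for all $i,j$ and every $C^\infty$-vector $v$ of every unitary representation $U$ of $G$.
\end{lemma}

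\begin{proof}
Regard the $X_j$ as left-invariant vector fields. By the theorem of Rothschild and Stein \cite[Theorem~16]{RS}, $\|X_iX_j\psi\|_2\le C(\|L\psi\|_2+\|\psi\|_2)$ for all smooth $\psi$ supported in a fixed compact subset of $G$. Expanding in an orthonormal basis, we see that the same holds for Hilbert space valued $\psi$. Take $\psi(x)=\varphi(x)U(x)v$, with a fixed nonzero $\varphi\in C_c^\infty(G)$, and use $\|X_jv\|^2\le\|Lv\|\,\|v\|$ to bound the first order terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fail}]
Let $M_n=\bigoplus_{k\le n}\cU e_k$ and $\cD=\bigcup_nM_n$. Since $V\ne\g$, some bracket $T=[X_i,X_j]$ is not in $V$, and so $\gamma(T^*T)>0$. On $M_1$ consider the form
$$
\ip{ae_1}{be_1}=(\chi_0+t\gamma)(b^*a),
$$
which is positive definite on $\cU_2e_1$. The norms of $e_1$ and $Le_1$ do not depend on $t$, so for large $t$
\begin{equation}\label{viol}
\|Te_1\|>2C_0\big(\|Le_1\|+\|e_1\|\big).
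\end{equation}
By Lemma~\ref{complete}, there is an invariant inner product on $M_1$ satisfying \eqref{viol}.

Choose a sequence $f_n\in M_n$ in which every element of a linear basis of $\cD$ occurs infinitely often. Choose also increasing finite dimensional subspaces $F_n\subset M_n$ with union $\cD$, such that $\cU_2e_1\subseteq F_1$ and $(1+L)e_{n+1}-f_n\in F_{n+1}$. Proposition~\ref{adjoin} gives, inductively, an invariant inner product on $M_{n+1}$ which agrees on $F_n$ with that of $M_n$ and satisfies
$$
\|(1+L)e_{n+1}-f_n\|<1/n .
$$
These inner products stabilize on each $F_n$ and define an invariant inner product on $\cD$. The closure of $(1+L)\cD$ contains $\cD$, so $L$ is essentially self-adjoint. By \eqref{viol} and Lemma~\ref{RS}, the representation is not integrable.
\end{proof}

The proof shows that this representation is not contained in an integrable one even on a larger Hilbert space. The same is true of the examples in the next section.

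\section{Powers of the Grushin operator}

Let $s\ge2$. The vector fields
$$
X_1=\partial_x,\qquad X_2=x^{s-1}\partial_y
$$
generate the nilpotent Lie algebra $\g_s$ of step $s$ spanned by $\partial_x$ and $x^j\partial_y$, $0\le j\le s-1$. For $s=2$ it is the Heisenberg algebra. Let $\Omega=\R^2\setminus\{0\}$, and let $\cD$ be the space of smooth compactly supported functions on the connected double cover of $\Omega$ which are \emph{odd}, i.e., change sign under the deck transformation. With the inner product $\int_\Omega u\bar v\,dx\,dy$, this is a representation of $\g_s$.

\begin{theorem}\label{grushin}
This representation is not integrable. If $s\ge4k-2$, then $L^k$ is essentially self-adjoint on $\cD$.
\end{theorem}

We write $\nabla=(X_1,X_2)$ and $\rho=(x^{2s}+s^2y^2)^{1/(2s)}$, so that $|\nabla\rho|=(|x|/\rho)^{s-1}\le1$. We need two lemmas. The first says that oddness raises the usual Hardy constant $(s-1)^2/4$ to $s^2/4$; see \cite{AL} for another improvement of Aharonov--Bohm type.

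\begin{lemma}\label{hardy}
If $u$ is odd, Lipschitz and compactly supported, then
$$
\int_\Omega|\nabla u|^2\,dx\,dy\ge\frac{s^2}4\int_\Omega\frac{|\nabla\rho|^2}{\rho^2}\,|u|^2\,dx\,dy .
$$
\end{lemma}

\begin{proof}
Put $x|x|^{s-1}=r\sin\theta$, $sy=r\cos\theta$ and $a=1-1/s$. Then $r=\rho^s$, $u(r,\theta+2\pi)=-u(r,\theta)$, and the inequality becomes
$$
\int_{-\pi}^\pi\!\int_0^\infty\big(r^{a+1}|u_r|^2+r^{a-1}|u_\theta|^2\big)|\sin\theta|^a\,dr\,d\theta
\ge\frac14\int_{-\pi}^\pi\!\int_0^\infty r^{a-1}|u|^2|\sin\theta|^a\,dr\,d\theta .
$$
By the one-dimensional Hardy inequality, the radial term contributes the constant $a^2/4$. It remains to prove that, for fixed $r$ and $\mu=(1-a^2)/4$,
\begin{equation}\label{ang}
\int\big(|u_\theta|^2-\mu|u|^2\big)|\sin\theta|^a\,d\theta\ge0 .
\end{equation}
Split $u$ into its symmetric and antisymmetric parts with respect to $\theta\mapsto-\theta$. They are orthogonal for the form in \eqref{ang}. The first vanishes at $\pi$ and the second at $0$, and both are H\"older continuous of order $1/s$. Replacing $\theta$ by $\pi-\theta$ in the first case, we are reduced to proving \eqref{ang} on $(0,\pi)$ for a bounded function with $u(\theta)=O(\theta^{1/s})$.

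Let $p=(\sin\theta)^a$ and $g=(\sin\frac\theta2)^{1-a}$. Then $pg'=2^{a-1}(1-a)(\cos\frac\theta2)^{1+a}$, whence $(pg')'+\mu pg=0$ and
$$
p\big(|u_\theta|^2-\mu|u|^2\big)=p\Big|u_\theta-\frac{g'}gu\Big|^2+\Big(\frac{pg'}{g}|u|^2\Big)' .
$$
The function $pg'|u|^2/g$ is $O(\theta^{1/s})$ at $0$ and tends to zero at $\pi$. Integration gives \eqref{ang}.
\end{proof}

\begin{lemma}\label{cacc}
Let $h$ be a smooth odd function with $(1+L)^kh=0$. Then, for all $\tau>0$,
$$
\int_{\tau\le\rho\le2\tau}|(1+L)^{k-1}h|^2\le C_k\max\{1,\tau^{-1}\}^{4k-4}\int_{\tau/2\le\rho\le4\tau}|h|^2 .
$$
\end{lemma}

\begin{proof}
Let $0\le\zeta\le1$ be a Lipschitz function of $\rho$, equal to $1$ on $[\tau,2\tau]$ and supported in $[\tau/2,4\tau]$, with $|\nabla\zeta|\le\Lambda=\max\{1,2/\tau\}$. Put $h_j=(1+L)^jh$, $c_{-1}=0$, $c_0=\|h\|_{L^2(\supp\zeta)}$, and
$$
c_{2j}=\Lambda^{-2j}\|\zeta^{2j}h_j\|\quad(j\ge1),\qquad
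c_{2j+1}=\Lambda^{-2j-1}\|\zeta^{2j+1}\nabla h_j\|\quad(j\ge0).
$$
Integrating by parts once in $\ip{\zeta^{4j}h_j}{(1+L)h_{j-1}}$ and in $\ip{\zeta^{4j+2}h_j}{(1+L)h_j}$, we obtain
$$
c_n^2\le c_{n-1}c_{n+1}+C_n\,c_n(c_{n-1}+c_{n-2}),\qquad n\ge1 .
$$
By induction on $n$, it follows that $c_n\le\eta c_{n+1}+C_{n,\eta}c_0$ for every $\eta>0$. Since $c_{2k}=0$, we get $c_{2k-2}\le Cc_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{grushin}]
Suppose that a unitary representation $U$ integrates $\cD$. Let $P$ be one of $\pm\partial_x,\pm\partial_y$ and let $v\in\cD$. As long as the translated support of $v$ avoids the origin, the translate $v_t$ of $v$ along $P$ belongs to $\cD$ and satisfies $\frac d{dt}v_t=Pv_t$. Hence $U(\exp(-tP))v_t$ is constant, i.e., $v_t=U(\exp tP)v$. Take $v\ne0$ with small support, and move it along the four sides of a square surrounding the origin. The result is $-v$. But $\partial_x$ and $\partial_y$ commute in $\g_s$, so the product of the four group elements is the identity. This is a contradiction.

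Now let $s\ge4k-2$. It suffices to show that $(1+L)^k\cD$ is dense, for then $L$ is essentially self-adjoint and $\cD$ is a core for $\bar L^k$. Let $h\in\cH$ be orthogonal to $(1+L)^k\cD$. By H\"ormander's theorem \cite{Ho}, $h$ is smooth and $(1+L)^kh=0$. We prove that $g=(1+L)^{k-1}h$ vanishes; then $h=0$ by induction on $k$.

We argue as in \cite{NN}. Since $(1+L)g=0$, every real Lipschitz function $f=F(\rho)$ with compact support in $\Omega$ satisfies
$$
\int|\nabla(fg)|^2+\int|fg|^2=\int|\nabla f|^2|g|^2 .
$$
By Lemma~\ref{hardy},
\begin{equation}\label{agmon}
\int|fg|^2\le\int\Big(F'(\rho)^2-\frac{s^2F(\rho)^2}{4\rho^2}\Big)|\nabla\rho|^2|g|^2 .
\end{equation}
For $0<\delta<1/2$ and $R>1$, let $F$ be continuous, equal to $\min\{\rho^{2k-1},1\}$ on $[2\delta,R]$, linear on $[\delta,2\delta]$ and on $[R,2R]$, and zero elsewhere. Since $2k-1\le s/2$, the integrand on the right of \eqref{agmon} is nonpositive for $2\delta\le\rho\le R$. Hence, by Lemma~\ref{cacc},
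\begin{align*}
\int|fg|^2&\le C\delta^{4k-4}\int_{\delta\le\rho\le2\delta}|g|^2+R^{-2}\int_{R\le\rho\le2R}|g|^2\\
&\le C\int_{\rho\le4\delta}|h|^2+C\int_{\rho\ge R/2}|h|^2 .
\end{align*}
Letting $\delta\to0$ and $R\to\infty$, we conclude that $g=0$.
\end{proof}

\section{A condition on the resolvent}

In this section the step is arbitrary and $L$ is assumed to be essentially self-adjoint. For $0<\eps\le1$ we write $R=R_\eps=(1+\eps\bar L)^{-1}$. Constants are independent of $\eps$. The following statement is in the spirit of the criteria in \cite{JM,BGJR}.

\begin{proposition}\label{resolvent}
Suppose that, for all small $\eps$, the operators $R$ and $RX_jR$, $1\le j\le m$, map $W$ into itself. Then the representation is integrable, and every $Y\in\g$ is essentially skew-adjoint on $\cD$.
\end{proposition}

We begin with a commutator estimate. Since $\|X_jR^{1/2}\|\le\eps^{-1/2}$, the operator $RX_j$ extends to an operator from $\cH$ to $\cH^1$, equal to $-(X_jR)^*$, and
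\begin{equation}\label{Rbounds}
\|X_jR\|=\|RX_j\|\le\eps^{-1/2},\qquad\|X_iRX_j\|\le\eps^{-1}.
\end{equation}
We say that $f\in\cH$ \emph{has weak derivatives} if for each $Y\in\g$ there is a vector $Yf\in\cH$ with $\ip{Yf}{w}=-\ip f{Yw}$ for all $w\in\cD$. In this case $\|f\|_W$ is defined by the usual formula, although $f$ need not lie in $W$.

\begin{lemma}\label{fried}
Let $\eps$ be small enough. Suppose that $f$ has weak derivatives and that $u=Rf\in W$. Then $X_ju$ has weak derivatives, $YX_ju=X_jYu+[Y,X_j]u$, and
$$
\|u\|_W\le2\|f\|_W,\qquad\|Y_au-RY_af\|\le C\eps^{1/2}\|f\|_W,\qquad\|X_ju\|_W\le C\eps^{-1/2}\|f\|_W .
$$
\end{lemma}

\begin{proof}
For $w\in\cD$, by \eqref{comm},
\begin{align*}
\ip{Yu}{(1+\eps L)w}&=-\ip{f}{Yw}+\eps\ip{u}{[L,Y]w}\\
&=\ip{Yf}{w}-\eps\sum_j\ip{A_j(Y)u}{X_jw}+\eps\ip{B(Y)u}{w}.
\end{align*}
The first and last expressions are continuous in $w\in\cH^2$, and $\cD$ is dense in $\cH^2$. Taking $w=Rh$ with $h\in\cH$, we get
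\begin{equation}\label{YR}
Yu=RYf+\eps\sum_j(RX_j)A_j(Y)u+\eps RB(Y)u .
\end{equation}
By \eqref{Rbounds}, $\|Y_au-RY_af\|\le C\eps^{1/2}\|u\|_W$. For small $\eps$ this yields the first two inequalities. Formula \eqref{YR} also shows that $Y_au\in\cH^1$ and $\|X_jY_au\|\le C\eps^{-1/2}\|f\|_W$. Finally, for $w\in\cD$,
$$
-\ip{X_ju}{Yw}=\ip u{YX_jw+[X_j,Y]w}=\ip{X_jYu+[Y,X_j]u}{w},
$$
and the remaining assertions follow.
\end{proof}

Let us call $X\in\g$ \emph{admissible} if there is a strongly continuous unitary group $U_X(t)$ on $\cH$, leaving $W$ invariant, whose generator extends $X|_W$ and which satisfies
\begin{equation}\label{Ad}
U_X(t)\,Y\,U_X(-t)f=\big(\Ad(\exp tX)Y\big)f\qquad\forall Y\in\g,\quad f\in W .
\end{equation}

\begin{lemma}\label{adm}
Under the assumptions of Proposition~\ref{resolvent}, each $X=X_j$ is admissible.
\end{lemma}

\begin{proof}
The operator $S_\eps=RXR$ is bounded and skew-adjoint on $\cH$. Let $f\in W$, $u=Rf$ and $g=Xu$. Lemma~\ref{fried} applies to $f$, and then also to $g$, because $Rg=S_\eps f\in W$. For $Y=Y_a$ we can write
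$$
YS_\eps f-S_\eps Yf=(YRg-RYg)+R[Y,X]u+RX(Yu-RYf),
$$
and each of the three terms has norm at most $C\|f\|_W$. Hence $S_\eps$ is bounded on $W$ and $|\RE\ip{S_\eps f}{f}_W|\le C\|f\|_W^2$. It follows that
\begin{equation}\label{stab}
\|e^{tS_\eps}f\|_W\le e^{C|t|}\|f\|_W .
\end{equation}

For $f,h\in W$ we have $\|Rf-f\|\le\eps^{1/2}\|f\|_W$ and $\|XRf\|\le\|f\|_W$, so
$$
|\ip{S_\eps f-Xf}{h}|=|\ip{XRf}{Rh-h}-\ip{Rf-f}{Xh}|\le2\eps^{1/2}\|f\|_W\|h\|_W .
$$
Together with \eqref{stab} and the skew-symmetry of $X$, this gives
$$
\Big|\frac d{dt}\|e^{tS_\eps}f-e^{tS_\delta}f\|^2\Big|\le C(\eps^{1/2}+\delta^{1/2})\,e^{C|t|}\|f\|_W^2 .
$$
Thus $e^{tS_\eps}$ converges strongly, locally uniformly in $t$, to a unitary group $U(t)$. By weak compactness, $U(t)$ preserves $W$ and satisfies \eqref{stab}. Since $S_\eps f\to Xf$ in $\cH$ for $f\in W$, we have $U(t)f-f=\int_0^tU(r)Xf\,dr$. So the generator extends $X|_W$.

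To prove \eqref{Ad}, let $f_t=U(t)f$ and $h_t=U(t)h$, with $f,h\in W$. These curves are differentiable in $\cH$ and locally bounded in $W$, hence weakly continuous in $W$. From
$$
\ip{Yf_{r}}{h_{r}}-\ip{Yf_t}{h_t}=-\ip{f_r-f_t}{Yh_r}+\ip{Yf_t}{h_r-h_t}
$$
we obtain
$$
\frac d{dt}\ip{Yf_t}{h_t}=-\ip{Xf_t}{Yh_t}+\ip{Yf_t}{Xh_t}=\ip{[Y,X]f_t}{h_t},
$$
where the last equality extends from $\cD$ to $W$ by density. Therefore $\ip{(e^{t\ad X}Y)f_t}{h_t}$ is constant, which is \eqref{Ad}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{resolvent}]
The rest is a standard argument, cf.\ \cite{FSSS,JM,Me}, which we include because only first derivatives are available.

If $Z$ is admissible, so is $\Ad(\exp rX_j)Z$, with group $U_{X_j}(r)U_Z(t)U_{X_j}(-r)$. The span of the admissible elements thus contains $V$ and is stable under each $\ad X_j$, so it equals $\g$. Choose an admissible basis $Z_1,\dots,Z_d$, and for $x$ near the identity put
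$$
U(x)=U_{Z_1}(t_1)\cdots U_{Z_d}(t_d),\qquad x=\exp(t_1Z_1)\cdots\exp(t_dZ_d).
$$
For $w\in W$, \eqref{Ad} shows that $U(x)^*w$ has continuous partial derivatives in $\cH$, equal to $-(x^{-1}\partial_{t_a}x)\,U(x)^*w$. Hence, along any smooth curve $x(r)$ near the identity,
\begin{equation}\label{ode}
\frac d{dr}U(x(r))^*w=-\big(x(r)^{-1}x'(r)\big)U(x(r))^*w .
\end{equation}
The curves $y(r)$ and $xy(r)$ have the same logarithmic derivative. By skew-symmetry on $W$, the function $\ip{U(xy(r))^*w}{U(y(r))^*w'}$ is constant for all $w,w'\in W$. Joining $y$ to the identity, we find that $U(xy)=U(x)U(y)$ for small $x,y$.

Since $G$ is simply connected, $U$ extends to a unitary representation of $G$. By \eqref{ode}, the generator of $U(\exp tY)$ extends $Y|_W$. As $\cD$ is $\g$-invariant, it consists of $C^\infty$-vectors. Finally, $W$ is dense and $G$-invariant, so it is a core for every generator, and the same is then true of $\cD$.
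\end{proof}

\begin{corollary}\label{apriori}
If $L$ is essentially self-adjoint and $\|v\|_W\le C\|(1+L)v\|$ for all $v\in\cD$, then the representation is integrable.
\end{corollary}

\begin{proof}
Since $\cD$ is dense in $\cH^2$, we have $\cH^2\subseteq W$. So $R$ maps all of $\cH$ into $W$.
\end{proof}

This contains both Nelson's theorem and the integrability statement of Rellich and Dixmier.

\section{Generators of step two}

Throughout this section $\g=V+[V,V]$. We do not assume that $\g$ is nilpotent.

\subsection{The square of the sublaplacian}

\begin{theorem}\label{square}
If $\g=V+[V,V]$, every representation in which $L^2$ is essentially self-adjoint is integrable.
\end{theorem}

The proof uses an inequality which holds in any step. For $v\in\cD$ put
$$
|v|^2=\|v\|_1^2+\sum_a\|Y_av\|_1^2 .
$$
We have $\ip{(1+L)v}{v}_W=|v|^2-\sum_a\ip{[L,Y_a]v}{Y_av}$, and by \eqref{comm} the last sum is at most $C\|v\|_W|v|$ in absolute value. Hence
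\begin{equation}\label{energy}
|v|^2\le2\,\big|\ip{(1+L)v}{v}_W\big|+C\|v\|_W^2\qquad\forall v\in\cD .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{square}]
The space $(L^2+1)\cD=(L\pm i)(L\mp i)\cD$ is dense, so $L$ is essentially self-adjoint. Then $\cD$ is a core for $\bar L^2$, i.e., it is dense in $\cH^4$, and therefore in $\cH^3$.

Since $\ip{[X_i,X_j]u}{v}=\ip{X_iu}{X_jv}-\ip{X_ju}{X_iv}$, we have
\begin{equation}\label{form}
|\ip{Y_au}{v}|\le C\|u\|_1\|v\|_1\qquad\forall u,v\in\cD .
\end{equation}
Applying this to the pairs $\big((1+L)v,Y_av\big)$ and $(v,Y_av)$, we get
$$
\big|\ip{(1+L)v}{v}_W\big|\le C\|v\|_3|v|,\qquad\|v\|_W^2\le C\|v\|_1|v| .
$$
By \eqref{energy}, $|v|\le C\|v\|_3$. So $Y_a$ extends to a bounded operator from $\cH^3$ to $\cH^1$ and, by \eqref{form}, to one from $\cH^1$ to $\cH^{-1}$. The two extensions are compatible, because they agree on $\cD$, which is dense in $\cH^3$. By interpolation, $Y_a$ is bounded from $\cH^2$ to $\cH$, and Corollary~\ref{apriori} applies.
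\end{proof}

\subsection{The sublaplacian itself}

We now give a counterpart to Theorem~\ref{fail}.

\begin{theorem}\label{holds}
If $\g=V+[V,V]$ and the only singular functional is zero, then {\rm(N)} holds.
\end{theorem}

\begin{proof}
By Corollary~\ref{apriori}, it suffices to prove that in any representation
$$
\sum_{i,j}\|X_iX_jv\|^2\le C\|(1+L)v\|^2\qquad\forall v\in\cD .
$$
If this fails, there are $v_n\in\cD$ for which the left-hand side equals $1$ and $(1+L)v_n\to0$. Then $v_n$, $X_jv_n$ and $Lv_n$ tend to zero. The functionals $a\mapsto\ip{av_n}{v_n}$ are therefore bounded on $\cU_4$ and tend to zero on $\cU_3$. A subsequence converges to a singular functional $\gamma$ with $\sum\gamma\big((X_iX_j)^*X_iX_j\big)=1$, a contradiction.
\end{proof}

When $V$ is a hyperplane, its \emph{Levi form} is the skew form $(X,Y)\mapsto[X,Y]\bmod V$ on $V$. If this form is nondegenerate, $V$ is called a \emph{contact hyperplane}.

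\begin{corollary}\label{contact}
If $V$ is a hyperplane whose Levi form has rank at least four, then {\rm(N)} holds. If $V$ is a contact hyperplane, then {\rm(N)} holds if and only if $\dim\g\ge5$.
\end{corollary}

\begin{proof}
We compute in the enveloping algebra of $\fn=V\oplus\R T$, where $T$ is central. An orthogonal change of the $X_j$ leaves $L$ unchanged. So we may assume that
$$
[X_1,X_2]=b_1T,\qquad[X_3,X_4]=b_2T,\qquad b_1,b_2>0,
$$
and that each of these two pairs commutes with all the other $X_j$. For $j=1,2$ let $L_j=-X_{2j-1}^2-X_{2j}^2$ and $Z_j=X_{2j-1}+iX_{2j}$, and put $L_0=L-L_1-L_2$. Then $Z_j^*Z_j=L_j-ib_jT$ and $Z_jZ_j^*=L_j+ib_jT$, whence
$$
2L_1L_2=(Z_1Z_2^*)^*(Z_1Z_2^*)+(Z_1^*Z_2)^*(Z_1^*Z_2)+2b_1b_2\,T^*T .
$$
Moreover,
$$
L^2=L_0^2+L_1^2+L_2^2+2\sum_{j\le4<k}(X_kX_j)^*(X_kX_j)+2L_1L_2 .
$$
So $L^2-2b_1b_2T^*T$ is a sum of elements $a^*a$ with $a\in\cN_2$.

Let $\gamma$ be singular. Then $\gamma(T^*T)=0$, and by the Cauchy--Schwarz inequality $\gamma$ vanishes on $\cN_2T$. Since
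$$
\sum_{i,j}(X_iX_j)^*(X_iX_j)=L^2+\sum_jX_j^*[L,X_j]\in L^2+\cN_2T,
$$
$\gamma$ vanishes on each $(X_iX_j)^*(X_iX_j)$, and hence on $\cN_4$. Theorem~\ref{holds} now gives the first assertion. The second follows from the first and Corollary~\ref{two}.
\end{proof}

In the algebra of Remark~\ref{quat}, every nonzero functional on $\g/V$ gives a skew form of rank four. So the rank condition alone is not sufficient in higher codimension.

\section{Band-limited vectors}

We return to arbitrary step. Let $\cD_0$ be the space of those $v\in\cD$ for which
$$
\limsup_{j\to\infty}\|L^jv\|_W^{1/j}<\infty .
$$
It is invariant under $L$ and contains all eigenvectors of $L$ that lie in $\cD$.

\begin{theorem}\label{band}
If $\cD_0$ is dense in $\cH$, then the representation is integrable.
\end{theorem}

The point of the proof is that the growth rate of $\|L^jv\|_W$ is the same as that of $\|L^jv\|$, and so is given by the spectral support of $v$. This is the mechanism of the real Paley--Wiener theorems of Bang \cite{Ba} and of Andersen and de Jeu \cite{AJ}; for the sublaplacian on the Heisenberg group see Astengo, Di Blasio and Ricci \cite{ADR}. Here it follows from an algebraic version of Kohn's proof \cite{Ko} of H\"ormander's theorem.

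\begin{lemma}\label{kohn}
Let $s$ be the step and $\kappa=(2^s-1)/2$. In any representation,
\begin{equation}\label{iter}
\|v\|_W\le\eta\,\|(1+L)v\|_W+C\eta^{-\kappa}\|v\|\qquad\forall v\in\cD,\quad0<\eta\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $X\in V$, $Y\in\g$ and $Z=[X,Y]$. Then
$$
\|Zv\|^2=-\ip{Yv}{XZv}-\ip{ZXv}{Yv}+\ip{Xv}{[Y,Z]v}\le C\big(\|Yv\|+\|Xv\|\big)|v|,
$$
and also $\|Xv\|^2=-\ip{X^2v}{v}\le C\|v\|\,|v|$. Normalize $|v|=1$, so that $\|v\|\le1$. By induction, $\|Zv\|\le C\|v\|^{2^{-r}}$ for every bracket $Z$ of length $r$. With $\theta=2^{-s}$, this gives
$$
\|v\|_W\le C\|v\|^\theta|v|^{1-\theta}\le\delta|v|+C'\delta^{-2\kappa}\|v\|\qquad\forall\delta>0 .
$$
By \eqref{energy},
$$
\delta|v|\le2\delta^2\|(1+L)v\|_W+\big(\tfrac14+C\delta\big)\|v\|_W .
$$
For small $\delta$ we obtain \eqref{iter} with $\eta=4\delta^2$. The other values of $\eta$ follow by increasing $C$.
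\end{proof}

\begin{proof}[Proof of Theorem~\ref{band}]
The elements of $\cD_0$ are analytic vectors for $L$, so $L$ is essentially self-adjoint \cite[Lemma~5.1]{Ne}. Let $A=1+\bar L$, and let $E_\rho$ be its spectral projection for the interval $[1,\rho]$. Iterating \eqref{iter}, we get
\begin{equation}\label{itern}
\|w\|_W\le\eta^n\|A^nw\|_W+C\eta^{-\kappa}\sum_{j<n}\eta^j\|A^jw\|\qquad\forall w\in\cD .
\end{equation}

Fix $v\in\cD_0$ and choose $r\ge1$ such that $\|A^jv\|_W=O(r^j)$. Then $v=E_rv$. For a polynomial $p$, apply \eqref{itern} to $w=p(A)v$ with $\eta=1/(2r)$ and let $n\to\infty$. This gives $\|w\|_W\le C_v\|w\|$. Let $\cH_v$ be the closure in $\cH$ of the space of these vectors $w$. It is contained in $W$, the norms $\|\cdot\|$ and $\|\cdot\|_W$ are equivalent on it, and $A$ is bounded on it. Hence \eqref{itern} holds for all $w\in\cH_v$.

Now let $\rho\ge1$ and $w=E_\rho v$, which belongs to $\cH_v$. Then $\|A^nw\|_W\le C_v\rho^n\|w\|$. We may therefore use \eqref{itern} again, with $\eta=1/(2\rho)$, and obtain
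\begin{equation}\label{bern}
\|w\|_W\le C\rho^\kappa\|w\|,
\end{equation}
with a constant that no longer depends on $v$. Since $E_\rho\cD_0$ is dense in $E_\rho\cH$, the whole of $E_\rho\cH$ lies in $W$ and satisfies \eqref{bern}. Summing over dyadic spectral intervals, we see that $\cH^{2k}$ embeds continuously in $W$ for every integer $k>\kappa$. The embedding has dense range, because $\cD\subseteq\cH^{2k}$.

The operator $A^k(1+\eps\bar L)$ is invertible on each $\cH_v$, so it maps $\cD_0$ onto a dense subspace of $\cH$. Thus $(1+\eps L)\cD$ is dense in $\cH^{2k}$, and hence in $W$. For $f$ in this space, $Rf$ and $X_jRf$ belong to $\cD$. If $\eps$ is small, Lemma~\ref{fried} bounds their $W$-norms by a multiple of $\|f\|_W$. By density, $R$ and $X_jR$ map $W$ into itself, and Proposition~\ref{resolvent} completes the proof.
\end{proof}

\end{document}
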